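# Turaev's classification of two-dimensional HQFTs by cutting along arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev proved that (1+1)-dimensional homotopy quantum field theories are equivalent to crossed group-algebras. The hard step is to build a theory from an algebra, and the known proofs of it rest on the Hatcher–Thurston theorem or on Cerf theory. We give a proof that needs neither. Cutting a surface along an arc defines an operator, and disjoint arcs give commuting operators. The rest follows because two graphs in a surface lie in a common triangulation. The proof covers every group and every commutative ground ring.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a commutative ring, $(X,*)$ a path-connected space, and $\pi=\pi_1(X,*)$. We recall the definitions of [T].

An *$X$-manifold* is a closed oriented 1-manifold with a base point on each component and a map to $X$ sending the base points to $*$. An *$X$-cobordism* is a compact oriented surface $W$ with $\partial W=(-M_0)\sqcup M_1$ and a map $g:W\to X$ that makes $M_0$ and $M_1$ into $X$-manifolds. An *$X$-homeomorphism* preserves all this structure. The *label* of a path between base points is the class of its image in $\pi$.

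An *HQFT* $(A,\tau)$ assigns finitely generated projective modules $A_M$ to $X$-manifolds, isomorphisms $h_\#$ to their $X$-homeomorphisms, and maps $\tau(W):A_{M_0}\to A_{M_1}$ to $X$-cobordisms. The axioms are as follows.

- **(H1)** $h_\#$ is functorial and invariant under isotopy through $X$-homeomorphisms, and $\tau$ is natural for $X$-homeomorphisms.
- **(H2)** Disjoint unions go naturally to tensor products, and $A_\emptyset=K$.
- **(H3)** Gluing $W_0$ to $W_1$ along $h$ gives $\tau(W_1)\,h_\#\,\tau(W_0)$.
- **(H4)** $\tau(M\times[0,1],g)=\mathrm{id}$ if $g$ is the same on both ends and $g(m\times[0,1])=*$ for every base point $m$.
- **(H5)** $\tau(W,g)$ is invariant under homotopy of $g$ relative to $\partial W$.

A morphism of HQFTs is a multiplicative family of maps $A_M\to A'_M$ commuting with all $h_\#$ and $\tau(W)$.

A *crossed $\pi$-algebra* is a unital associative graded algebra $L=\bigoplus_{\alpha\in\pi}L_\alpha$, with each $L_\alpha$ finitely generated projective, and with two further structures. The first is a functional $\varepsilon$, zero on $L_\alpha$ for $\alpha\ne1$, such that $\eta(a,b)=\varepsilon(ab)$ is symmetric and pairs $L_\alpha$ perfectly with $L_{\alpha^{-1}}$. The second is an action $\varphi$ of $\pi$ such that:

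- **(C1)** $\varphi_\beta$ is an algebra automorphism preserving $\varepsilon$, and $\varphi_\beta L_\alpha=L_{\beta\alpha\beta^{-1}}$;
- **(C2)** $\varphi_\alpha$ is the identity on $L_\alpha$;
- **(C3)** $ab=\varphi_\alpha(b)\,a$ for $a\in L_\alpha$;
- **(C4)** $\mathrm{Tr}(z\varphi_\beta\mid L_\alpha)=\mathrm{Tr}(\varphi_\alpha^{-1}z\mid L_\beta)$ for $z\in L_{\alpha\beta\alpha^{-1}\beta^{-1}}$, acting by left multiplication.

**Theorem** (Turaev [T, Theorem 4.1 and Introduction]). *Every HQFT with target $X$ has an underlying crossed $\pi$-algebra, and this defines an equivalence of categories. Direct sums, tensor products, pull-backs, duals and transfers of HQFTs correspond to the same operations on crossed algebras.*

Morphisms of crossed algebras are taken to be the structure-preserving *isomorphisms*. In [T, §3.2] invertibility is said to be automatic, but it has to be required. For $\pi=1$, the diagonal $K\to K^3$ preserves the structure if $\varepsilon(a,b,c)=a+b-c$, whereas all morphisms of HQFTs are invertible (§4.3).

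### 1.2. Earlier proofs

Turaev's proof [T, §5] (see also his book [T2]) cuts surfaces into discs, annuli and pairs of pants. It uses generators of the mapping class groups of these pieces, gluing checks with 8 and 16 orientation cases, and the Hatcher–Thurston theorem [HT] on moves between pants decompositions. Putman [P] gives another proof of that theorem, using generators of the mapping class group.

The simplest proof I know is that of Moore and Segal [MS, Appendix A], stated for finite groups and written out in more detail by González and Segovia [GS]. It cuts along the level sets of a Morse function. Two functions are compared by Cerf theory [C], as Sawin [S] had done for $\pi=1$. The state sums of [T, Part III] avoid these tools, but they produce only a special class of theories.

### 1.3. What is new

The new part is the construction of an HQFT from an arbitrary crossed algebra, in §§2–3. It uses no Morse or Cerf theory, no pants decompositions, no generators of mapping class or braid groups, no Pachner moves, and no classification of surfaces. Their place is taken by one elementary fact [RS, Chapter 2]:

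> **(T)** Finitely many compact subpolyhedra of a compact polyhedron are subcomplexes of a single triangulation.

This suffices because the edges of a graph can be cut in any order. Each invariance statement, including the gluing law, is proved by cutting the relevant edges first or last.

Since [T] works with topological surfaces, we also use the standard passage to the piecewise linear category. Every compact surface has a PL structure [M], and every homeomorphism of compact PL surfaces is isotopic to a PL one [E, Appendix].

Several ingredients are borrowed. For $\pi=1$ our cutting operators are the edge contractions of Dumitrescu and Mulase [DM]. They prove independence of the graph through a closed formula in the genus, whereas for general $\pi$ the value also depends on the map to $X$. The identities in Lemma 1 are those that arise in [MS, GS] when two saddles change order; a choice of lift turns three of the five into ordinary Frobenius identities. Section 4 follows the standard arguments of [T] and is included for completeness. No result of [T] is assumed.

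## 2. Cuts commute

Fix a crossed $\pi$-algebra $L$.

### 2.1. Three identities

Write $\langle\,,\rangle$ for $\eta$ and its tensor powers. The *copairing of degree $\alpha$* is the element $\sum u_i\otimes u^i\in L_\alpha\otimes L_{\alpha^{-1}}$ determined by
$$\sum\eta(a,u^i)\,u_i=a,\qquad \sum\eta(u_i,b)\,u^i=b\qquad(a\in L_\alpha,\ b\in L_{\alpha^{-1}}).\tag{1}$$
An endomorphism $F$ of $L_\alpha$ has trace $\sum\eta(Fu_i,u^i)$.

Define $\Delta_{\alpha,\beta}:L_{\alpha\beta}\to L_\alpha\otimes L_\beta$ by $\Delta_{\alpha,\beta}(c)=\sum u_i\otimes u^ic$. Equivalently,
$$\langle\Delta_{\alpha,\beta}(c),\,x\otimes y\rangle=\varepsilon(cyx).$$
For $a\in L_\alpha$, $b\in L_{\beta\gamma}$ and $c\in L_{\alpha\beta\gamma}$ we have
$$\Delta_{\alpha\beta,\gamma}(ab)=(a\otimes1)\,\Delta_{\beta,\gamma}(b),\tag{2}$$
$$(\mathrm{id}\otimes\Delta_{\beta,\gamma})\Delta_{\alpha,\beta\gamma}(c)=(\Delta_{\alpha,\beta}\otimes\mathrm{id})\Delta_{\alpha\beta,\gamma}(c).\tag{3}$$
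Indeed, both sides of (2) pair with $x\otimes y$ to give $\varepsilon(abyx)$. Both sides of (3) pair with $x\otimes y\otimes z$ to give $\varepsilon(czyx)$.

Put $H(\alpha,\beta)=\sum\varphi_\beta(u_i)\,u^i$, using the copairing of degree $\alpha$. Then
$$H(\alpha,\beta)=H(\alpha\beta,\alpha^{-1}).\tag{4}$$
To see this, pair both sides with $z\in L_{\alpha\beta\alpha^{-1}\beta^{-1}}$. The results are the two ends of the chain
$$\mathrm{Tr}(z\varphi_\beta\mid L_\alpha)=\mathrm{Tr}(z\varphi_{\beta\alpha}\mid L_\alpha)=\mathrm{Tr}(\varphi_\alpha^{-1}z\mid L_{\beta\alpha})=\mathrm{Tr}(z\varphi_\alpha^{-1}\mid L_{\alpha\beta}).$$
The three steps are (C2), then (C4) for the pair $(\alpha,\beta\alpha)$, then cyclicity of the trace.

### 2.2. States on a circle

A *bundle* means a principal bundle for the discrete group $\pi$, acting on the left. Let $P$ be a bundle over an oriented circle $C$. The lift of $C$ starting at $p\in P$ ends at $\alpha(p)\,p$, where $\alpha(p)\in\pi$ is the holonomy.

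A *state* on $C$ is a locally constant function $a:P\to L$ such that
$$a(p)\in L_{\alpha(p)},\qquad a(\gamma p)=\varphi_\gamma\, a(p).$$
Let $L(C)$ be the module of states. The group $\pi$ permutes the components of $P$ transitively, and the stabiliser of the component of $p$ is generated by $\alpha(p)$. So, by (C2), evaluation at any $p$ is an isomorphism $L(C)\cong L_{\alpha(p)}$. States are carried along by bundle isomorphisms and by isotopies of $C$.

By (C1), the following do not depend on $p$:

- the perfect pairing $\langle a,b\rangle=\eta(a(p),b(p))$ of $L(C)$ with $L(-C)$, and its copairing $\kappa_C$;
- when the holonomy is trivial, the state $1$ and the functional $\varepsilon(a)=\varepsilon(a(p))$.

For a closed oriented 1-manifold $M$ with a bundle, $L(M)$ is the tensor product over its components.

To compute, mark some points of $C$ and choose a lift of each. The stretch between consecutive marked points with lifts $p,q$ has *label* $\lambda$ if its lift starting at $p$ ends at $\lambda q$. In that case $a(p)=\varphi_\lambda a(q)$.

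We write $[a\mid w]$ for the state with value $a$ at the lift of a marked point, where the word $w$ lists the labels around $C$ from that point. Changing the starting point gives
$$[a\mid vw]=[\varphi_v^{-1}a\mid wv]=[\varphi_w\,a\mid wv].\tag{5}$$
Names of marked points may be inserted in a word. They count as $1\in\pi$.

### 2.3. The cutting operator

Let $W$ be a compact oriented PL surface with a bundle. Write $\partial^-W$ for its boundary with the incoming orientation, opposite to the induced one. Let $e$ be a properly embedded arc, and let $W_e$ be $W$ cut along $e$.

Choose a lift of $e$. It supplies lifts of both ends of $e$, which we mark with the letter $e$, and of both copies of $e$ in $W_e$. The cut either merges two boundary circles or splits one. Define $\sigma_e:L(\partial^-W)\to L(\partial^-W_e)$ by
$$[a\mid e\alpha]\,[b\mid e\beta]\ \longmapsto\ [ab\mid\alpha\beta],$$
$$[c\mid e\alpha e\beta]\ \longmapsto\ \sum[u_i\mid\alpha]\,[u^ic\mid\beta],$$
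and by the identity on the other circles. The second rule is $\Delta_{\alpha,\beta}$.

By (C1), $\sigma_e$ does not depend on the lift. It also does not depend on which end of $e$ is written first. For a merge, $\varphi_\alpha^{-1}(ab)=ba$ by (C2) and (C3), so $[ab\mid\alpha\beta]=[ba\mid\beta\alpha]$. For a split, start at the other end and pair the result with $x\in L_{\alpha^{-1}}$ and $y\in L_{\beta^{-1}}$. By (C3) we get
$$\varepsilon(\varphi_\alpha^{-1}(c)\,xy)=\varepsilon(xcy)=\varepsilon(cyx),$$
as before.

**Lemma 1.** *For disjoint arcs $e$ and $f$, we have $\sigma_f\sigma_e=\sigma_e\sigma_f$.*

*Proof.* If no circle meets both arcs, the operators act on different tensor factors. Otherwise, up to exchanging $e$ and $f$, the four ends lie on the boundary circles in one of five cyclic patterns:
$$(e)(ef)(f),\qquad(e)(eff),\qquad(eeff),\qquad(ef)(ef),\qquad(efef).$$
Each pattern has a stretch from an $f$ to an $e$. Choose the lift of $f$ so that this stretch has label $1$. The word of that circle then begins with $e$ and ends with $f$. By (5), the final $f$ can be moved to the front without changing the value.

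*Case 1:* $[a\mid e\alpha]\,[b\mid e\beta f]\,[c\mid f\gamma]$. The two orders give $[(ab)c\mid\alpha\beta\gamma]$ and $[a(bc)\mid\alpha\beta\gamma]$.

*Case 2:* $[a\mid e\alpha]\,[b\mid e\beta f\gamma f]$. The two orders give the two sides of (2).

*Case 3:* $[c\mid e\alpha e\beta f\gamma f]$. The two orders give the two sides of (3).

*Case 4:* $[a\mid e\alpha f]\,[b\mid e\beta f\gamma]$. Cutting $e$ gives $[ba\mid\beta f\gamma\alpha f]$, and then cutting $f$ gives $\Delta_{\beta,\gamma\alpha}(ba)$. Cutting $f$ first gives $[a\,\varphi_\beta^{-1}(b)\mid e\alpha\gamma e\beta]$, and then cutting $e$ gives $\Delta_{\alpha\gamma,\beta}(a\,\varphi_\beta^{-1}(b))$.

Pair both results with $x$ on the circle $\beta$ and $y$ on the circle $\gamma\alpha$. When the latter circle is read as $\alpha\gamma$, the value $y$ becomes $\varphi_\alpha(y)$. The first order gives $\varepsilon(bayx)$. By (C3), the second gives
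$$\varepsilon\big(a\,\varphi_\beta^{-1}(b)\,x\,\varphi_\alpha(y)\big)=\varepsilon\big(axb\,\varphi_\alpha(y)\big)=\varepsilon\big(b\,\varphi_\alpha(y)\,ax\big)=\varepsilon(bayx).$$

*Case 5:* $[c\mid e\alpha f\beta e\gamma f]$. Cutting $e$ and then $f$ gives, with the copairing of degree $\alpha\beta$,
$$\sum[u_i\mid\alpha f\beta]\,[u^ic\mid\gamma f]\ \longmapsto\ \sum[\varphi_\alpha^{-1}(u_i)\,u^ic\mid\beta\alpha\gamma]=[H(\alpha\beta,\alpha^{-1})\,c\mid\beta\alpha\gamma].$$
Cutting $f$ and then $e$ gives, with the copairing of degree $\alpha$,
$$\sum[u_i\mid e\alpha]\,[u^ic\mid\beta e\gamma]\ \longmapsto\ \sum[u_i\,\varphi_\beta^{-1}(u^ic)\mid\alpha\gamma\beta]=[H(\alpha,\beta)\,c\mid\beta\alpha\gamma].$$
These agree by (4). ∎

## 3. The HQFT of a crossed algebra

A finite polyhedral graph $\Gamma\subset W$ *fills* $W$ if it contains $\partial W$ as a subgraph and every component of $W\setminus\Gamma$ is an open disc. These components are the *faces*. Loops and multiple edges are allowed.

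Remove a small disc around each interior vertex, leaving a *hole* with trivial holonomy. Remove a small half-disc around each boundary vertex; this only moves the boundary by an isotopy. The interior edges become disjoint proper arcs $e_1,\dots,e_n$, and they cut the surface into discs, one for each face.

Put the state $1$ on every hole, cut every arc, and apply $\varepsilon$ on every face:
$$Z_\Gamma(a)=\varepsilon^{\otimes\,\mathrm{faces}}\;\sigma_{e_n}\cdots\sigma_{e_1}\,(a\otimes1\otimes\dots\otimes1),\qquad a\in L(\partial^-W).$$
By Lemma 1, the order of the edges does not matter.

**Lemma 2.** *$Z_\Gamma$ does not depend on $\Gamma$.*

*Proof.* Consider three ways of enlarging a filling graph.

(a) *Join an old vertex to a new vertex inside a face.* Cut the new edge first. This merges the new hole into a neighbouring circle, whose state is unchanged because $a\cdot1=a$. Up to isotopy, what remains is the computation of $Z_\Gamma$.

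(b) *Put a new vertex on an edge.* On a boundary edge this changes nothing. On an interior edge, cut one of the two halves first. As in (a), the new hole is absorbed, and the other half takes the place of the old edge.

(c) *Divide a face by a new edge whose ends are old vertices.* Cut the new edge last. Both new faces have trivial holonomy, and $(\varepsilon\otimes\varepsilon)\Delta_{1,1}=\varepsilon$.

So these moves preserve $Z_\Gamma$. By (T), any two filling graphs lie in the 1-skeleton of one triangulation, with their vertices among its vertices. We can reach this skeleton from either graph. First subdivide edges by (b). Then add the missing edges one at a time by (a) or (c), always choosing an edge that touches the graph built so far. This is possible because, in each component of $W$, the skeleton is connected and the graph is nonempty. ∎

Write $Z_W$ for the common value. It is multiplicative under disjoint union, and natural for bundle isomorphisms covering orientation-preserving PL homeomorphisms.

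Naturality extends to all orientation-preserving homeomorphisms. Isotope the homeomorphism to a PL one and lift the isotopy to the bundles. The induced map on states does not change, because states are locally constant. In particular, $Z_W$ does not depend on the PL structure.

**Lemma 3.** *Let $W$ be obtained from a surface $V$, possibly disconnected, by identifying two boundary circles $C$ and $-C$ together with their bundles. Then $Z_W(a)=Z_V(a\otimes\kappa_C)$.*

*Proof.* Triangulate $V$ so that the identification is simplicial, and use the resulting 1-skeleta of $V$ and $W$. In $W$, cut the edges of $C$ first. All but the last of them merge the holes along $C$ into one hole with state $1$. The last splits this hole into the two sides of $C$, with state $\Delta_{\alpha,\alpha^{-1}}(1)=\kappa_C$. What remains is the computation of $Z_V(a\otimes\kappa_C)$. ∎

A map $g$ from a manifold to $X$ determines a bundle. Its fibre over $w$ consists of the homotopy classes of paths from $*$ to $g(w)$. Over a base point, the constant path gives a preferred lift. For an $X$-cobordism we have $\partial^-W=M_0\sqcup(-M_1)$, and we define
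$$A_M=L(M),\qquad\langle\tau(W)a,\,b\rangle=Z_W(a\otimes b)\quad\text{for all }b\in L(-M_1).$$

**Proposition 4.** *This is an HQFT.*

*Proof.* An $X$-homeomorphism induces a bundle isomorphism, so (H1) and (H2) follow from the remarks after Lemma 2. Lemma 3, applied to each glued circle, gives (H3) by (1). For (H4), cut the cylinder over a circle along $m\times[0,1]$. This gives $Z(a\otimes b)=\varepsilon(ab)=\langle a,b\rangle$. Finally, a homotopy relative to $\partial W$ gives a bundle isomorphism that is the identity over $\partial W$, which proves (H5). ∎

## 4. The equivalence

In §§4.1–4.3, $(A,\tau)$ is an arbitrary HQFT.

### 4.1. Only labels matter

**Lemma 5.** *Let $W,W'$ be connected $X$-cobordisms with nonempty boundary, whose bases are identified by $X$-homeomorphisms. Suppose an orientation-preserving homeomorphism $h:W\to W'$ agrees with these identifications on base points and preserves the labels of all paths between base points. Then $\tau(W)=\tau(W')$.*

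*Proof.* Isotope $h$ in a collar, fixing base points, so that it agrees with the identifications on the whole boundary. By (H1), we are then comparing two maps $g,g'$ on $W$ that agree on $\partial W$ and give the same labels.

Suppose first that $W=C\times[0,1]$ runs from one end to the other, and that both maps send $m\times[0,1]$ to $*$. By (H3) and (H4), both values are inverse to the value of $g$ run backwards. So they are equal.

In general, $W$ is built from $\partial W$ by attaching arcs between base points and one 2-cell. After a homotopy relative to $\partial W$, the maps agree on these arcs, and then outside a small disc anywhere in the 2-cell. Arrange that in a collar $C\times[0,1]$ of a boundary circle both maps send $m\times[0,1]$ to $*$. Place the disc in this collar, away from that arc. Now split off the collar and apply the first case. ∎

For each $\alpha\in\pi$, fix an $X$-circle $S_\alpha$ with label $\alpha$, and put $L_\alpha=A_{S_\alpha}$. Any $X$-circle $M$ with label $\alpha$ is joined to $S_\alpha$ by a cylinder whose arc $m\times[0,1]$ has label $1$. By Lemma 5 and (H4), this gives a canonical isomorphism $A_M\cong L_\alpha$, compatible with $X$-homeomorphisms.

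We use these identifications from now on. With them, the value of a connected cobordism with nonempty boundary depends only on the underlying cobordism and its labels.

### 4.2. The underlying algebra

A *disc with holes* is a connected planar $X$-cobordism with one outgoing circle $T$ and incoming circles $C_1,\dots,C_n$, where $n\ge0$. A *fan* consists of embedded arcs $t_i$ from the base point of $T$ to that of $C_i$, disjoint except at their common start. Number them in the order in which $-T$ meets them when their starts are spread apart. Then $T\simeq\prod t_iC_it_i^{-1}$.

If $C_i$ and $t_i$ have labels $\alpha_i$ and $\rho_i$, we write $D(\alpha_1,\dots,\alpha_n;\rho_1,\dots,\rho_n)$. A fan cuts the surface into a disc. Hence all choices of labels occur, and by Lemma 5 they determine the value of $\tau$.

Define the structure of $L=\bigoplus L_\alpha$ as follows:

- the unit is the value of the outgoing disc;
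- the product is $\tau(D(\alpha,\beta;1,1))$;
- $\varphi_\rho$ on $L_\alpha$ is $\tau(D(\alpha;\rho))$;
- $\varepsilon$ on $L_1$ is the value of the incoming disc.

Gluing one disc with holes into another concatenates the fans. Thus $(ab)c$ and $a(bc)$ are both values of $D(\alpha,\beta,\gamma;1,1,1)$. Multiplication by the unit on either side is $\tau(D(\alpha;1))=\mathrm{id}$. In the same way $\varphi_\rho\varphi_\sigma=\varphi_{\rho\sigma}$ and $\varepsilon\varphi_\rho=\varepsilon$, while $\varphi_\rho(ab)$ and $\varphi_\rho(a)\varphi_\rho(b)$ are both values of $D(\alpha,\beta;\rho,\rho)$. This proves (C1), and gives in general
$$\tau(D)(a_1\otimes\dots\otimes a_n)=\varphi_{\rho_1}(a_1)\cdots\varphi_{\rho_n}(a_n).\tag{6}$$

Now apply (6) to two fans on the same surface. On $D(\alpha;1)$, the path $t_1C_1$ is homotopic to a fan, which gives (C2). On $D(\alpha,\beta;1,1)$, the pair $(t_1C_1t_1^{-1}t_2,\ t_1)$ is homotopic to a fan with the holes exchanged, which gives (C3). These two axioms show that $\eta(a,b)=\varepsilon(ab)$ is symmetric.

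A *bent annulus* has both circles incoming or both outgoing, and an arc with label $1$ joining the base points. The incoming one is $D(\alpha,\alpha^{-1};1,1)$ capped by a disc, so its value is $\eta$. Let $\sum u_i\otimes u^i$ be the value of the outgoing one. Gluing the two along either circle gives a cylinder, so (1) holds. Therefore $\eta$ is perfect and $\sum u_i\otimes u^i$ is its copairing. Using both bent annuli, we see that gluing an outgoing circle of a cobordism to one of its incoming circles takes a partial trace.

For (C4), take a square with boundary word $sts^{-1}t^{-1}$, where $s$ and $t$ have labels $\alpha$ and $\beta$. Give it an incoming hole with label $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$, joined to the initial corner by an arc with label $1$. Gluing the two $t$-sides gives $D(\gamma,\alpha;1,\beta)$. Gluing the two $s$-sides instead gives $D(\gamma,\beta;\alpha^{-1},\alpha^{-1})$. In either case, gluing the remaining sides gives the same punctured torus. By (6), its value on $z\in L_\gamma$ equals both sides of (C4).

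So $L$ is a crossed $\pi$-algebra. It is the underlying algebra defined in [T].

### 4.3. Morphisms

A morphism of HQFTs induces a map $\theta:L\to L'$ preserving the product, the unit, $\varphi$, $\varepsilon$ and the copairings. By (1), the map $b\mapsto\sum\eta'(b,\theta u^i)\,u_i$ is inverse to $\theta$ in each degree. The morphism commutes with the identifications $A_M\cong L_\alpha$, so it is determined by $\theta$ and is invertible. We thus have a faithful functor.

Conversely, an isomorphism $\theta:L\to L'$ defines a multiplicative family $A_M\to A'_M$ through those identifications. This family commutes with $X$-homeomorphisms. It commutes with discs with holes by (6). It also commutes with incoming discs and bent annuli, whose values are $\varepsilon$, $\eta$ and the copairing of $\eta$.

Every $X$-cobordism is assembled from these. Cut it along circles into planar pieces with nonempty boundary, and deform $g$ so that a point of each circle goes to $*$. Bent annuli convert between incoming and outgoing circles. So they produce each piece from a disc with holes, and they also reglue the pieces. The family is therefore a morphism of HQFTs, and the functor is full.

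### 4.4. Every crossed algebra occurs

Take the HQFT built from $L$ in §3. Evaluation at the preferred lift identifies $A_{S_\alpha}$ with $L_\alpha$. The incoming disc has value $\varepsilon$.

On a disc with holes $D$, the boundary and a fan form a filling graph with one face. Lift each $t_i$ from the preferred lift over $T$. The state $a_i$ then has value $\varphi_{\rho_i}(a_i)$ at the end of the lifted arc. Cutting $t_1,\dots,t_n$ in turn gives
$$Z_D(a_1\otimes\dots\otimes a_n\otimes b)=\varepsilon\big(b\,\varphi_{\rho_1}(a_1)\cdots\varphi_{\rho_n}(a_n)\big).\tag{7}$$
Comparing with (6), the underlying algebra is $L$. So the functor is an equivalence.

## 5. The five operations

The underlying algebra is read off from circles, discs with holes and the incoming disc. It is enough to evaluate each operation on these.

**Sums and tensor products.** On circles and connected cobordisms, these operations are defined summand by summand and factor by factor. (A direct sum is zero on mixed inputs and is extended to disjoint unions by (H2).) The underlying algebras are therefore $\bigoplus_\alpha(L_\alpha\oplus L'_\alpha)$ and $\bigoplus_\alpha(L_\alpha\otimes L'_\alpha)$, with the componentwise structures.

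**Pull-backs.** Let a pointed map $X'\to X$ induce $q:\pi'\to\pi$. Composing with this map applies $q$ to every label. The pulled-back theory thus has components $L_{q(\alpha)}$, action $\varphi_{q(\beta)}$, and the product and $\varepsilon$ of $L$. This is the pull-back $q^*L$.

**Duals.** The dual theory has $A^*_M=\mathrm{Hom}_K(A_M,K)$, and $\tau^*(W)$ is the transpose of $\tau(-W)$. By §4 we may assume that $(A,\tau)$ is the theory of §3. The pairing identifies the component of degree $\alpha$ with $L_{\alpha^{-1}}$.

Reversing the orientation of $D$ reverses the order of the fan. So the computation (7) gives
$$\tau^*(D)(a_1\otimes\dots\otimes a_n)=\varphi_{\rho_n}(a_n)\cdots\varphi_{\rho_1}(a_1).$$
The incoming disc gives $a\mapsto\eta(1,a)=\varepsilon(a)$. We obtain $L$ with the inverted grading, the opposite product, and the same $\varphi$ and $\eta$. This is the dual crossed algebra.

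**Transfers.** Let $X$ be a connected CW complex, and let $E\to X$ be the pointed covering of a subgroup $G\subset\pi$ of finite index. Its fibre over $*$ is $G\backslash\pi$. Choose $q:E\to E$, homotopic to the identity, that sends this fibre to the base point. The transfer of an HQFT with target $E$ is defined by summing its modules and operators for the maps $q\tilde g$, over all lifts $\tilde g$ of $g$. Let $L$ be the crossed $G$-algebra of the given HQFT.

The homotopy gives a path from the base point of $E$ to each $i\in G\backslash\pi$. Its projection is a representative $\omega_i\in\pi$ of the coset $i$. A path with label $\lambda$ lifts to a path from $i$ to $i\lambda$, and the image of this lift under $q$ has label $\omega_i\lambda\omega_{i\lambda}^{-1}\in G$. Listing the lifts of a circle gives
$$\tilde L_\alpha=\bigoplus_{i\,:\ i\alpha=i}L_{\omega_i\alpha\omega_i^{-1}}.$$

A lift of $D(\alpha,\beta;1,1)$ has the same $i$ at all three base points. So the product is that of $L$ on summands with equal $i$, and is zero otherwise. A disc has one lift for each $i$, so the unit and $\varepsilon$ are the sums of those of $L$. The lifts of $D(\alpha;\beta)$ show that $\tilde\varphi_\beta$ maps the summand $i$ to the summand $j=i\beta^{-1}$ by $\varphi_{\omega_j\beta\omega_i^{-1}}$. These formulas are the definition of the transfer of $L$ in [T, §3.4].

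This completes the proof of the theorem. ∎
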